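\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1_d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{A Short Proof of the Bootstrap Coverage Expansion\\ for the $k$-th Largest Coordinate}
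\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For observations with Stein kernels, Song and Feng expanded the coverage probability of the wild bootstrap for the $k$th largest coordinate of a high-dimensional sum, with a remainder of order $\log^{12}(end)/n$. We give a short, self-contained proof of their theorem. The sample is divided into two halves, and each half is compared with a Gaussian vector. The terms that contain a Gaussian half involve a smooth test function and are expanded by Taylor's formula. The only other term is a convolution of two first-order errors, and is therefore of second order. The proof needs neither a second-order Stein decomposition nor a smoothing inequality for signed measures. It also reduces the remainder to $\log^{9}(end)/n$, under a weaker growth condition.
\end{abstract}

\section{Introduction}

Gaussian and multiplier bootstrap approximations for maxima of high-dimensional sums were developed by \citet{CCK2013,CCK2017}. For a nondegenerate covariance matrix, the error is of order $n^{-1/2}$ up to logarithms \citep{FangKoike2021,Lopes2022,CCKoike2023}. \citet{Koike2026} went one order further. Assuming Stein kernels, he expanded the coverage probability of the wild bootstrap and explained the benefit of matching third moments. Results of this kind for self-normalized sums, under Cram\'er-type conditions, appear in \citet{Das2026}.

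\citet[Theorem~2.1]{SongFeng2026} extended the coverage expansion to the $k$th largest coordinate. Theirs is the only proof of that theorem known to us. It rests on Koike's second-order decomposition, in which Stein's identity is applied repeatedly to the same sum. Since each kernel depends on its own summand, the repetitions produce diagonal terms, and the outcome is an identity with nine remainder tensors. This identity is combined with a smoothing inequality for signed measures, five groups of tensor moment estimates and a Cornish--Fisher inversion.

This paper shows that a first-order Stein bound is enough. Divide the sum into two independent halves with laws $\mu_1,\mu_2$, and let $\nu$ be the centered Gaussian law with half of the target covariance. Then
\begin{equation}\label{eq:idea}
 \mu_1*\mu_2=\nu*\nu+(\mu_1-\nu)*\nu+(\mu_2-\nu)*\nu+(\mu_1-\nu)*(\mu_2-\nu).
\end{equation}
In the two middle terms, the factor $\nu$ turns an indicator into a smooth function. Taylor's formula then gives the Edgeworth correction, with no use of Stein kernels. In the last term we apply the first-order bound once to each factor. The halves are independent, so no diagonal terms arise, and two errors of order $n^{-1/2}$ multiply to give $n^{-1}$, up to logarithms. The same argument covers the bootstrap sum, and also the perturbed sum that accounts for the randomness of the critical value.

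Several ingredients are due to others. Identity \eqref{eq:idea} is a two-factor form of the expansion of \citet{Bergstrom1951}. Smoothing by a Gaussian part of the sum is used by \citet{Lopes2022}, and by \citet{FangLiu2022}, who also separate a sum into two components but iterate the Stein equation within one of them. The first-order bound is a variant of the Stein-kernel bound of \citet{FangKoike2021}, and expansions for smooth test functions are classical \citep{Barbour1986}. From \citet{Koike2026} and \citet{SongFeng2026} we take the absorption of the random critical value into the summands, and the use of Gaussian isoperimetry. The derivative bound in Lemma~\ref{lem:deriv} is that of \citet{SongFeng2026}, with a shortened proof. For rectangles it goes back to \citet{Bentkus1990} and \citet{AHT1998}; see also \citet{QYZZ2026}. Our contribution is to replace the second-order decomposition by \eqref{eq:idea}. We invoke no result from these papers. Apart from textbook inequalities, the only outside result used is Gaussian isoperimetry.

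Section~\ref{sec:main} states the coverage theorem and the distribution expansion behind it, and Section~\ref{sec:con} concludes. The proofs are in Appendix~\ref{app:proofs}.

\medskip
\noindent\textbf{Notation.}
Let $[d]=\{1,\dots,d\}$, and let $\one$ be the vector of ones. The $k$th largest coordinate of $x\in\R^d$ is $x_{[k]}$. For tensors, $\langle\cdot,\cdot\rangle$ is the entrywise inner product, $\|\cdot\|_1$ is the sum of the absolute entries and $\|\cdot\|_\infty$ is the largest absolute entry. For a random tensor or scalar $V$, put $\|V\|_{\infty,q}=(\E\|V\|_\infty^q)^{1/q}$. For a scalar, $\|V\|_{\psi_1}=\inf\{a>0:\E e^{|V|/a}\le2\}$. The class $C_b^\infty$ consists of the smooth functions that are bounded together with each derivative. For $g\in C_b^\infty(\R^d)$ and $r\ge0$, set
\[
 |g|_r=\sup_{x\in\R^d}\|\nabla^rg(x)\|_1 .
\]
The standard normal density and distribution function are $\phi$ and $\Phi$, and $\phi_\Sigma$ is the density of $N(0,\Sigma)$. A star on $\Prob$, $\E$ or $\Var$ indicates conditioning on the data. Finally, $L_n=\log(end)$ and $L_d=\log(ed)$.

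\section{Main Results}\label{sec:main}

\subsection{Expansion of the coverage probability}

Fix $k\ge1$ and let $d\ge k$. For independent centered observations $X_1,\dots,X_n\in\R^d$ and multipliers $w_1,\dots,w_n$, put
\[
 \bar X=\frac1n\sum_{i=1}^nX_i,\qquad
 \bar X^{\,r}=\frac1n\sum_{i=1}^nX_i^{\otimes r},\qquad
 S_n=\sqrt n\,\bar X,\qquad
 S_n^*=\frac1{\sqrt n}\sum_{i=1}^nw_i(X_i-\bar X).
\]
The statistic, its bootstrap distribution function and the critical value are
\[
 T_{n,[k]}=(S_n)_{[k]},\qquad
 \hat F(t)=\Prob^*\{(S_n^*)_{[k]}\le t\},\qquad
 \hat c_{p,k}=\inf\{t:\hat F(t)\ge p\}.
\]
Let $\Sigma=\Var(S_n)$, and let $Z\sim N(0,\Sigma)$ be independent of everything else. With $\cA_t=\{z\in\R^d:z_{[k]}\le t\}$, define
\[
 G(t)=\Prob(Z\in\cA_t),\qquad J_r(t)=\int_{\cA_t}\nabla^r\phi_\Sigma(z)\,dz,
\]
\[
 c_\alpha=G^{-1}(1-\alpha),\qquad f_\alpha=G'(c_\alpha),\qquad \Psi_\alpha=J_2(c_\alpha).
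\]
The two corrections to the coverage probability are
\[
 Q_{n,k}(t)=-\frac{\langle\E\bar X^{\,3},J_3(t)\rangle}{6\sqrt n},\qquad
 R_{n,k}(\alpha)=\frac{\langle\bar X^{\,3}\otimes\one,\Psi_\alpha^{\otimes2}\rangle}{2\sqrt n\,f_\alpha}.
\]
\citet{SongFeng2026} give $Q_{n,k}$ both in this integral form and as an equivalent inclusion--exclusion sum.

\begin{assumption}\label{ass:data}
Each $X_i$ has a Stein kernel, that is, a random matrix $\tau_i=\tau_i(X_i)$ with
\begin{equation}\label{eq:kernel}
 \E\{X_i^\top F(X_i)\}=\sum_{j,\ell=1}^d\E\{\tau_{i,j\ell}\,\partial_\ell F_j(X_i)\}
\end{equation}
whenever $F:\R^d\to\R^d$ is smooth and both sides are finite. For some $b,\sigma_*>0$ and all $i,j,\ell$,
\[
 \lambda_{\min}(\Sigma)\ge\sigma_*^2,\qquad
 \|X_{ij}\|_{\psi_1}\le b,\qquad
 \|\tau_{i,j\ell}-\E\tau_{i,j\ell}\|_{\psi_1}\le b^2 .
\]
\end{assumption}

\begin{assumption}\label{ass:mult}
The $w_i$ are i.i.d.\ with mean zero and variance one, and are independent of the observations. There are a function $\tau^w$ and a constant $b_w\ge1$ such that $|\tau^w(w_1)|\le b_w^2$ and
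\[
 \E\{w_1F(w_1)\}=\E\{\tau^w(w_1)F'(w_1)\},\qquad F\in C_b^\infty(\R).
\]
Either $|w_1|\le b_w$, or $w_1\sim N(0,1)$, in which case $\tau^w=1$ and $b_w=1$. We write $\gamma=\E w_1^3$.
\end{assumption}

\begin{remark}
These are the distributional hypotheses of \citet[Theorem~2.1]{SongFeng2026}. They imply $\Sigma_{jj}\le2b^2$ and $\E w_1^4\le3b_w^4$. Linear test functions give $\E\tau_i=\E X_i^{\otimes2}$ and $\E\tau^w(w_1)=1$.
\end{remark}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:data} and \ref{ass:mult} hold, and fix $\epsilon\in(0,1/4)$. There are constants $c,C>0$, depending only on $k,b,\sigma_*,b_w,\epsilon$, such that if $L_n^{10}\le cn$, then
\[
 \sup_{\epsilon<\alpha<1-\epsilon}
 \Bigl|\Prob(T_{n,[k]}\ge\hat c_{1-\alpha,k})
 -\bigl[\alpha-(1-\gamma)Q_{n,k}(c_\alpha)-\E R_{n,k}(\alpha)\bigr]\Bigr|
 \le\frac{CL_n^9}{n}.
\]
The event $\{T_{n,[k]}>\hat c_{1-\alpha,k}\}$ obeys the same estimate, and
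\[
 \sup_{\epsilon<\alpha<1-\epsilon}\E|R_{n,k}(\alpha)|\le CL_d^2/\sqrt n .
\]
\end{theorem}

Since $L_n\ge1$, Theorem~\ref{thm:main} contains Theorem~2.1 of \citet{SongFeng2026}, which assumes $L_n^{12}\le cn$ and has remainder $CL_n^{12}/n$.

\subsection{A distribution expansion from two halves}

Put
\[
 \eta=L_n^{5/2}/\sqrt n,\qquad \rho=\eta^2L_n^4=L_n^9/n .
\]

\begin{definition}\label{def:half}
A sum $Y=\sum_{i\in I}\xi_i$ of at most $n$ independent centered vectors in $\R^d$ is a \emph{regular half}, with constant $C_0$, if
\begin{align}
 \max_{i\in I}\|\xi_i\|_{\infty,4}&\le C_0L_n/\sqrt n,\tag{H1}\label{H1}\\
 \|\Var(Y)-\Sigma/2\|_\infty&\le C_0\eta,\tag{H2}\label{H2}\\
 \bigl|\E\{Y^\top\nabla g(Y)\}-\E\langle\Sigma/2,\nabla^2g(Y)\rangle\bigr|
 &\le C_0\eta\,(|g|_1+|g|_2)\quad\text{for all }g\in C_b^\infty.\tag{H3}\label{H3}
\end{align}
\end{definition}

\begin{proposition}\label{prop:halves}
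Suppose that $\lambda_{\min}(\Sigma)\ge\sigma_*^2$, $\max_j\Sigma_{jj}\le2b^2$ and $\rho\le1$. If $W$ is the sum of two independent regular halves with constant $C_0$, then, for all $t\in\R$,
\[
 \Bigl|\Prob(W_{[k]}\le t)-G(t)-\tfrac12\langle\Var(W)-\Sigma,J_2(t)\rangle
 +\tfrac16\langle\E W^{\otimes3},J_3(t)\rangle\Bigr|\le C\rho,
\]
where $C$ depends only on $k,b,\sigma_*,C_0$.
\end{proposition}

Proposition~\ref{prop:halves} allows $\Var(W)$ to be singular, as the bootstrap covariance is when $d\ge n$. Condition \eqref{H3} only asks that Gaussian integration by parts hold up to an error of order $\eta$. We never need to know the form of that error.

\section{Conclusion}\label{sec:con}

The coverage expansion follows from two applications of Proposition~\ref{prop:halves}, and the Stein kernels serve only to verify \eqref{H3}. We have used crude moment bounds throughout and have not optimized the power of $L_n$. In particular, for $k=1$ we do not recover the finer remainder of \citet{Koike2026}. The double-bootstrap and mixing results of \citet{SongFeng2026} are not treated here.

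\appendix
\section{Proofs of the main results}\label{app:proofs}

Write $L=L_n$ and $Q=Q_{n,k}$, and assume $\rho\le1$. Constants $C$ depend only on the parameters listed in the result being proved. The symbol $O(x)$ denotes a scalar or tensor whose entries are at most $Cx$ in absolute value. For $v\ge0$, let
\[
 \cP_vg(x)=\E g(x+\sqrt v\,Z),\qquad\text{so that}\quad \cP_u\cP_v=\cP_{u+v}.
\]
Operators that average translates commute with each other and with derivatives, and do not increase $|\cdot|_r$. We also use freely that $|\langle V,\nabla^mg\rangle|_r\le\|V\|_\infty|g|_{m+r}$ for a fixed $m$-tensor $V$, that $|x_{[k]}-y_{[k]}|\le\|x-y\|_\infty$, and that $\E\|Z\|_\infty\le C\sqrt L$.

\subsection{Gaussian bounds}

\begin{lemma}[Derivatives]\label{lem:deriv}
For $r\ge0$, $v>0$ and $t\in\R$, we have $|\cP_v\ind_{\cA_t}|_r\le C_r(L_d/v)^{r/2}$, where $C_r$ depends only on $k,r,\sigma_*$.
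\end{lemma}

\begin{proof}
The case $r=0$ is trivial, so let $r\ge1$. The vector $\sqrt vZ$ has the law of $\sigma_*\sqrt vN+Z'$, where $N\sim N(0,I_d)$ and $Z'$ is an independent Gaussian vector. Hence
\[
 \cP_v\ind_{\cA_t}(x)=\E F\Bigl(\frac{x+Z'-t\one}{\sigma_*\sqrt v}\Bigr),\qquad
 F(x)=\Prob\{(x+N)_{[k]}\le0\},
\]
and it suffices to prove $|F|_r\le CL_d^{r/2}$.

We have $F(x)=\Pi(p)$, where $p_j=\Phi(x_j)$ and $\Pi(p)=\Prob(\sum_j\beta_j\le k-1)$ for independent Bernoulli$(p_j)$ variables $\beta_j$. The polynomial $\Pi$ is affine in each $p_j$. For $I\subset[d]$ with $|I|\le r$, its mixed derivative $\partial_I\Pi$ is thus a signed sum of $2^{|I|}$ probabilities in which the $\beta_j$, $j\in I$, are frozen at $0$ or $1$. Put $\lambda=\sum_jp_j$. Markov's inequality for $2^{-\sum_{j\notin I}\beta_j}$ gives
\[
 |\partial_I\Pi|\le2^r\,\Prob\Bigl(\sum_{j\notin I}\beta_j\le k-1\Bigr)
 \le2^{r+k-1}\prod_{j\notin I}(1-p_j/2)\le Ce^{-\lambda/2}.
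\]
Next, for $1\le m\le r$ and $y\in\R$,
\[
 |\Phi^{(m)}(y)|\le C(1+|y|)^{m-1}\phi(y)\le CL_d^{m/2}\{\Phi(y)+1/d\}.
\]
For $|y|\le2\sqrt{L_d}$, the second inequality follows from Mills' bound $\phi(y)\le(1+|y|)\Phi(y)$. For larger $|y|$, the middle expression is at most $Ce^{-y^2/4}\le C/d$.

An entry of $\nabla^rF$ in which each $j\in I$ occurs $m_j\ge1$ times, and no other index occurs, equals $\partial_I\Pi\prod_{j\in I}\Phi^{(m_j)}(x_j)$. Each $I$ accounts for at most $r^r$ entries. Therefore
\[
 \|\nabla^rF(x)\|_1\le CL_d^{r/2}e^{-\lambda/2}\sum_{1\le|I|\le r}\prod_{j\in I}(p_j+1/d)
 \le CL_d^{r/2}e^{-\lambda/2}(\lambda+1)^r\le CL_d^{r/2}.\qedhere
\]
\end{proof}

Put $H=\cP_1\ind_{\cA_0}$. Then $H(x-t\one)=\int_{\cA_t}\phi_\Sigma(z-x)\,dz$. Differentiating at $x=0$ and applying Lemma~\ref{lem:deriv}, we obtain, for fixed $r,m\ge0$,
\begin{equation}\label{eq:J}
 J_r(t)=(-1)^r\nabla^rH(-t\one),\qquad
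 \sup_t\Bigl\|\frac{d^m}{dt^m}J_r(t)\Bigr\|_1\le CL_d^{(r+m)/2}.
\end{equation}
This includes $G=J_0$. In particular, $G$ is smooth and $G(c_\alpha)=1-\alpha$.

\begin{lemma}[Density]\label{lem:density}
For $\epsilon<\alpha<1-\epsilon$, we have $f_\alpha\ge\phi\{\Phi^{-1}(\epsilon)\}/(2b)$.
\end{lemma}

\begin{proof}
The Gaussian isoperimetric inequality \citep{Borell1975,ST1978} states that, for $N\sim N(0,I_d)$, a Borel set $A$ and $s>0$,
\[
 \Prob\{\operatorname{dist}(N,A)\le s\}\ge\Phi\bigl[\Phi^{-1}\{\Prob(N\in A)\}+s\bigr].
\]
The map $x\mapsto(\Sigma^{1/2}x)_{[k]}$ is $2b$-Lipschitz in the Euclidean norm. Taking for $A$ the set where it is at most $c_\alpha$, we get $G(c_\alpha+2bs)\ge\Phi\{\Phi^{-1}(1-\alpha)+s\}$. The two sides agree at $s=0$, and comparing their right derivatives there proves the claim.
\end{proof}

\subsection{Distribution expansion}

Let $Y$ be a regular half, and put
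\[
 \Delta=\Var(Y)-\Sigma/2,\qquad
 K=\E Y^{\otimes3}=\sum_i\E\xi_i^{\otimes3},\qquad
 Dg(x)=\E g(x+Y)-\cP_{1/2}g(x).
\]
By \eqref{H1} and \eqref{H2},
\begin{equation}\label{eq:sizes}
 L\|\Delta\|_\infty+L^{3/2}\|K\|_\infty\le C\sqrt\rho,\qquad
 \sum_i\E\|\xi_i\|_\infty^4\le CL^4/n .
\end{equation}
For $0\le s\le1$, set $v_s=(1-s)/2$ and $Y(s)=\sqrt s\,Y+\sqrt{v_s}\,Z$. For $g\in C_b^\infty$ we have $Dg(0)=\E g(Y(1))-\E g(Y(0))$. Gaussian integration by parts gives, for $0<s<1$,
\begin{equation}\label{eq:path}
 \frac d{ds}\E g(Y(s))=\frac1{2\sqrt s}\E\{Y^\top\nabla g(Y(s))\}-\frac12\E\langle\Sigma/2,\nabla^2g(Y(s))\rangle .
\end{equation}
We estimate \eqref{eq:path} in two ways, first by \eqref{H3} and then by Taylor's formula.

\begin{lemma}[First-order bound]\label{lem:first}
For $g\in C_b^\infty$ and $r\ge0$,
\[
 |Dg|_r\le C_0\eta\int_0^1\bigl(|\cP_{v_s}g|_{r+1}+|\cP_{v_s}g|_{r+2}\bigr)\frac{ds}{2\sqrt s}.
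\]
\end{lemma}

\begin{proof}
With $g_s(y)=(\cP_{v_s}g)(\sqrt s\,y)$, the right side of \eqref{eq:path} equals
\[
 \frac1{2s}\bigl[\E\{Y^\top\nabla g_s(Y)\}-\E\langle\Sigma/2,\nabla^2g_s(Y)\rangle\bigr].
\]
Apply \eqref{H3}, use $|g_s|_m\le\sqrt s\,|\cP_{v_s}g|_m$ for $m=1,2$, and integrate over $s$. This bounds $|Dg(0)|$ by the asserted expression with $r=0$. In general, apply this bound to $\langle V,\nabla^rg(x+\cdot)\rangle$ and take the supremum over $x$ and over $\|V\|_\infty\le1$.
\end{proof}

\begin{lemma}[Smooth test functions]\label{lem:smooth}
If $g\in C_b^\infty$ and $|g|_r\le CL^{r/2}$ for $r\le7$, then
\[
 Dg(0)=\cP_{1/2}\bigl(\tfrac12\langle\Delta,\nabla^2g\rangle+\tfrac16\langle K,\nabla^3g\rangle\bigr)(0)+O(\rho).
\]
\end{lemma}

\begin{proof}
Let $\psi\in C_b^\infty$. The vector $Y^{(i)}=Y(s)-\sqrt s\,\xi_i$ is independent of the centered vector $\xi_i$. Expanding around it gives
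\begin{align*}
 \E\{\xi_i^\top\nabla\psi(Y(s))\}
 &=\sqrt s\,\langle\E\xi_i^{\otimes2},\E\nabla^2\psi(Y^{(i)})\rangle
 +\frac s2\langle\E\xi_i^{\otimes3},\E\nabla^3\psi(Y^{(i)})\rangle\\
 &\quad+O\bigl(s^{3/2}|\psi|_4\,\E\|\xi_i\|_\infty^4\bigr).
\end{align*}
We may replace $Y^{(i)}$ by $Y(s)$ on the right without changing the order of the remainder. Indeed, by Taylor's formula and $\E\xi_i=0$,
\begin{align*}
 \|\E\nabla^2\psi(Y(s))-\E\nabla^2\psi(Y^{(i)})\|_1&\le s\,|\psi|_4\,\E\|\xi_i\|_\infty^2,\\
 \|\E\nabla^3\psi(Y(s))-\E\nabla^3\psi(Y^{(i)})\|_1&\le\sqrt s\,|\psi|_4\,\E\|\xi_i\|_\infty,
\end{align*}
and H\"older's inequality bounds the resulting products of moments by $\E\|\xi_i\|_\infty^4$. Summing over $i$ in \eqref{eq:path}, we obtain
\begin{equation}\label{eq:flow}
 \frac d{ds}\E\psi(Y(s))=\E(\cB_s\psi)(Y(s))+O(L^4|\psi|_4/n),\qquad
 \cB_s\psi=\tfrac12\langle\Delta,\nabla^2\psi\rangle+\tfrac{\sqrt s}4\langle K,\nabla^3\psi\rangle .
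\end{equation}

We use \eqref{eq:flow} twice. First fix $u\in[0,1]$ and take $\psi=\cB_ug$. By \eqref{eq:sizes}, $|\psi|_r\le C\sqrt\rho\,L^{r/2}$ for $r\le4$, and hence $|\cB_s\psi|_0\le C\rho$. Since $L^6/n\le\rho\le1$, the derivative in \eqref{eq:flow} is $O(\rho)$. It follows that
\[
 \E(\cB_ug)(Y(u))=\E(\cB_ug)(Y(0))+O(\rho)=\cP_{1/2}\cB_ug(0)+O(\rho).
\]
Now take $\psi=g$ in \eqref{eq:flow} and integrate, to get $Dg(0)=\int_0^1\cP_{1/2}\cB_ug(0)\,du+O(\rho)$. As $\int_0^1\sqrt u\,du/4=1/6$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:halves}]
Let $D_a,\Delta_a,K_a$, for $a=1,2$, belong to the two halves. Put $\delta=n^{-4}$ and $h_t=\cP_\delta\ind_{\cA_t}\in C_b^\infty$. By independence,
\begin{equation}\label{eq:split}
\begin{aligned}
 \E h_t(W)&=(\cP_{1/2}+D_1)(\cP_{1/2}+D_2)h_t(0)\\
 &=\cP_1h_t(0)+D_1\cP_{1/2}h_t(0)+D_2\cP_{1/2}h_t(0)+D_1D_2h_t(0).
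\end{aligned}
\end{equation}

\emph{The product term.} Let $\kappa(v)=L/(v+\delta)$. This function is decreasing and is at least $1/2$ on $[0,1]$. Lemma~\ref{lem:deriv} therefore gives
\[
 |\cP_{u+v}h_t|_m\le C\kappa(u+v)^2\le C\kappa(u)\kappa(v),\qquad 0\le u,v\le\tfrac12,\quad m\le4 .
\]
Put $\Lambda=\int_0^1\kappa(v_s)s^{-1/2}\,ds$, so that $\Lambda\le CL\{1+\log(1/\delta)\}\le CL^2$. Lemma~\ref{lem:first} for the second half yields
\[
 |\cP_uD_2h_t|_r=|D_2\cP_uh_t|_r\le C\eta\Lambda\,\kappa(u),\qquad 0\le u\le\tfrac12,\quad r=1,2 .
\]
Lemma~\ref{lem:first} for the first half, with $g=D_2h_t$, then yields
\[
 |D_1D_2h_t|_0\le C\eta^2\Lambda^2\le C\rho .
\]

\emph{The other terms.} By Lemma~\ref{lem:deriv}, the function $g=\cP_{1/2}h_t$ satisfies the hypothesis of Lemma~\ref{lem:smooth}. Define
\[
 \cH=H+\tfrac12\langle\Delta_1+\Delta_2,\nabla^2H\rangle+\tfrac16\langle K_1+K_2,\nabla^3H\rangle .
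\]
Then $|\cH|_1\le C\sqrt L$, by Lemma~\ref{lem:deriv} and \eqref{eq:sizes}. Since $\cP_1h_t(x)=\cP_\delta H(x-t\one)$, equation \eqref{eq:split} becomes
\begin{equation}\label{eq:smoothed}
 \E h_t(W)=\E\cH(n^{-2}Z-t\one)+O(\rho)=\cH(-t\one)+O(\rho).
\end{equation}

\emph{Removing the smoothing.} We have $\E h_t(W)=\Prob\{(W+n^{-2}Z)_{[k]}\le t\}$, and therefore
\[
 \E h_{t-1/n}(W)-\Prob(\|Z\|_\infty>n)\le\Prob(W_{[k]}\le t)\le\E h_{t+1/n}(W)+\Prob(\|Z\|_\infty>n).
\]
Markov's inequality gives $\Prob(\|Z\|_\infty>n)\le C\sqrt L/n$. With \eqref{eq:smoothed} and $|\cH|_1\le C\sqrt L$, this shows that $\Prob(W_{[k]}\le t)=\cH(-t\one)+O(\rho)$. Finally, $\Delta_1+\Delta_2=\Var(W)-\Sigma$ and $K_1+K_2=\E W^{\otimes3}$. By \eqref{eq:J}, $\cH(-t\one)$ is the stated expansion.
\end{proof}

\subsection{Moment bounds and the choice of halves}

From now on Assumptions~\ref{ass:data} and \ref{ass:mult} are in force. Put $q=4L$.

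\begin{lemma}[Maximal inequality]\label{lem:max}
Let $V_i$, $i\in I\subset[n]$, be independent random $r$-tensors over $\R^d$, with $r\le3$. Suppose that every entry has $q$th absolute moment at most $a^q$. Then
\[
 \Bigl\|\max_{i\in I}\|V_i\|_\infty\Bigr\|_{\infty,q}\le Ca,\qquad
 \Bigl\|\frac1n\sum_{i\in I}(V_i-\E V_i)\Bigr\|_{\infty,q}\le Ca\sqrt{L/n}.
\]
\end{lemma}

\begin{proof}
For scalar $V_i$, symmetrization and the inequalities of Khintchine and Minkowski give
\[
 \Bigl\|\sum_i(V_i-\E V_i)\Bigr\|_{\infty,q}
 \le2\sqrt q\,\Bigl\|\sum_iV_i^2\Bigr\|_{\infty,q/2}^{1/2}\le2a\sqrt{qn}.
\]
For both assertions, bound the $q$th power of a maximum by the sum of the $q$th powers. This costs a factor of at most $(nd^3)^{1/q}\le e$.
\end{proof}

A variable with $\psi_1$ norm at most $b$ has $p$th absolute moment at most $(Cbp)^p$ for all $p\ge1$. Hence Lemma~\ref{lem:max} applies to $X_i^{\otimes r}$ with $a=CL^r$, and to $\tau_i$ with $a=CL$. Moments of fixed order of the $X_{ij}$ are $O(1)$.

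To choose the halves, apply the lemma to $V_i=\theta_i\E X_i^{\otimes2}$, where the $\theta_i$ are independent uniform signs. Some realization of the signs satisfies $n^{-1}\sum_i\theta_i\E X_i^{\otimes2}=O(\sqrt{L/n})$. Grouping the indices by sign gives a deterministic partition $[n]=I_1\cup I_2$ with
\begin{equation}\label{eq:partition}
 \frac1n\sum_{i\in I_a}\E X_i^{\otimes2}=\Sigma/2+O(\sqrt{L/n}),\qquad a=1,2 .
\end{equation}

Markov's inequality gives $\Prob(\|V\|_\infty>e\|V\|_{\infty,q})\le e^{-q}\le1/n$ for any random tensor $V$. By Lemma~\ref{lem:max} and \eqref{eq:partition}, there is therefore an event $\cE$, determined by the data, such that $\Prob(\cE^c)\le5/n$ and, on $\cE$,
\begin{equation}\label{eq:event}
\begin{gathered}
 \max_i\|X_i\|_\infty\le CL,\qquad \bar X=O(L^{3/2}/\sqrt n),\qquad
 \bar X^{\,3}=\E\bar X^{\,3}+O(L^{7/2}/\sqrt n),\\
 \frac1n\sum_{i\in I_a}X_i^{\otimes2}=\Sigma/2+O(\eta),\qquad a=1,2 .
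\end{gathered}
\end{equation}

\subsection{The bootstrap sum and the corrected sum}

Define $B(t)=\tfrac12\langle\bar X^{\,2}-\Sigma,J_2(t)\rangle$.

\begin{lemma}[Bootstrap distribution]\label{lem:boot}
On $\cE$, uniformly in $t$,
\[
 \hat F(t)=G(t)+B(t)+\gamma Q(t)+O(\rho).
\]
\end{lemma}

\begin{proof}
Condition on data in $\cE$ and put $\tilde X_i=X_i-\bar X$. By \eqref{eq:event},
\begin{equation}\label{eq:center}
 \tilde X_i=O(L),\qquad \tilde X_i^{\otimes r}=X_i^{\otimes r}+O(L^{r+1/2}/\sqrt n),\quad r=2,3 .
\end{equation}
Let $\xi_i=w_i\tilde X_i/\sqrt n$ and $Y_a=\sum_{i\in I_a}\xi_i$. Conditions \eqref{H1} and \eqref{H2} follow from \eqref{eq:event} and \eqref{eq:center}. Stein's identity for each $w_i$ gives
\[
 \E^*\{Y_a^\top\nabla g(Y_a)\}=\E^*\langle\Theta_a,\nabla^2g(Y_a)\rangle,\qquad
 \Theta_a=\frac1n\sum_{i\in I_a}\tau^w(w_i)\tilde X_i^{\otimes2}.
\]
The summands $\tau^w(w_i)\tilde X_i^{\otimes2}$ are $O(L^2)$, and $\E^*\Theta_a=\Var^*(Y_a)$. Lemma~\ref{lem:max} and \eqref{H2} give $\E^*\|\Theta_a-\Sigma/2\|_\infty\le C\eta$, which proves \eqref{H3}.

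Proposition~\ref{prop:halves} thus applies to $S_n^*=Y_1+Y_2$. Its moments are
\begin{align*}
 \Var^*(S_n^*)&=\bar X^{\,2}-\bar X^{\otimes2}=\bar X^{\,2}+O(L^3/n),\\
 \E^*(S_n^*)^{\otimes3}&=\frac\gamma{n^{3/2}}\sum_i\tilde X_i^{\otimes3}
 =\frac\gamma{\sqrt n}\E\bar X^{\,3}+O(L^{7/2}/n).
\end{align*}
By \eqref{eq:J}, the two error terms contribute $O(L^5/n)$ to the expansion.
\end{proof}

Fix $\alpha\in(\epsilon,1-\epsilon)$; all bounds below are uniform in $\alpha$. Lemma~\ref{lem:boot} suggests that the random part of the critical value is $-B(c_\alpha)/f_\alpha$. We move it to the side of the statistic by setting
\[
 \tilde T=T_{n,[k]}+B(c_\alpha)/f_\alpha .
\]

\begin{lemma}[Corrected statistic]\label{lem:corrected}
There is a deterministic vector $m=O(L)$ such that the function $\Gamma(t)=n^{-1/2}\langle m\one^\top,J_2(t)\rangle$ satisfies $\Gamma(c_\alpha)=\E R_{n,k}(\alpha)$ and, uniformly in $t$,
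\[
 \Prob(\tilde T\le t)=G(t)+Q(t)+\Gamma(t)+O(\rho).
\]
\end{lemma}

\begin{proof}
The symmetric matrix $A=\Psi_\alpha/(2f_\alpha)$ satisfies $\|A\|_1\le CL$, by \eqref{eq:J} and Lemma~\ref{lem:density}. Put
\[
 u_i=X_i^\top AX_i-\E(X_i^\top AX_i),\qquad
 \xi_i=\frac{X_i}{\sqrt n}+\frac{u_i}n\one,\qquad
 Y_a=\sum_{i\in I_a}\xi_i .
\]
Then $W=Y_1+Y_2=S_n+\{B(c_\alpha)/f_\alpha\}\one$, so $W_{[k]}=\tilde T$. Minkowski's inequality gives $\|u_i\|_{\infty,4}\le CL$, and Lemma~\ref{lem:max} gives $\|X_i\|_{\infty,4}\le CL$. Thus \eqref{H1} holds. With $m_i=\E(u_iX_i)=O(L)$, H\"older's inequality applied to each entry gives
\begin{equation}\label{eq:moments}
\begin{aligned}
 \E\xi_i^{\otimes2}&=n^{-1}\E X_i^{\otimes2}+n^{-3/2}(m_i\one^\top+\one m_i^\top)+O(L^2/n^2),\\
 \E\xi_i^{\otimes3}&=n^{-3/2}\E X_i^{\otimes3}+O(L/n^2).
\end{aligned}
\end{equation}
The first line and \eqref{eq:partition} prove \eqref{H2}.

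For \eqref{H3}, fix $i\in I_a$ and condition on the other observations. As a function of $X_i$, the vector $\nabla g(Y_a)$ is smooth and bounded, and its derivative grows at most linearly. We may therefore apply \eqref{eq:kernel} to it. The Jacobian of $X_i\mapsto\xi_i$ is $n^{-1/2}I_d+2n^{-1}\one(AX_i)^\top$. The chain rule and summation over $i\in I_a$ give
\[
 \E\{Y_a^\top\nabla g(Y_a)\}=\E\langle\Theta_a,\nabla^2g(Y_a)\rangle+\E\{U_a\one^\top\nabla g(Y_a)\},
\]
where
\[
 \Theta_a=\frac1n\sum_{i\in I_a}\tau_i+\frac2{n^{3/2}}\sum_{i\in I_a}(\tau_iAX_i)\one^\top,\qquad
 U_a=\frac1n\sum_{i\in I_a}u_i .
\]
The $u_i$ are independent and centered, so $\E|U_a|\le CL/\sqrt n$. Since $\E\tau_i=\E X_i^{\otimes2}$, Lemma~\ref{lem:max} and \eqref{eq:partition} give
\[
 \E\Bigl\|\frac1n\sum_{i\in I_a}\tau_i-\Sigma/2\Bigr\|_\infty\le CL^{3/2}/\sqrt n .
\]
Moreover,
\[
 \E\|\tau_iAX_i\|_\infty\le\sum_{j,\ell}|A_{j\ell}|\,\E\{\|\tau_i\|_\infty|X_{i\ell}|\}
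 \le C\|A\|_1\|\tau_i\|_{\infty,2}\le CL^2 .
\]
Hence $\E\|\Theta_a-\Sigma/2\|_\infty+\E|U_a|\le C\eta$, which proves \eqref{H3}.

Now apply Proposition~\ref{prop:halves} and insert \eqref{eq:moments}, with $m=n^{-1}\sum_im_i$. The matrix $J_2(t)$ is symmetric, so the two cross terms together give $\Gamma(t)$. By \eqref{eq:J}, the error terms in \eqref{eq:moments} contribute $O(L^3/n)$. Finally, the $X_i$ are centered, so the $j$th coordinate of $m$ is $\sum_{j_1,j_2}A_{j_1j_2}(\E\bar X^{\,3})_{j_1j_2j}$. Consequently
\[
 \Gamma(c_\alpha)=\frac{\langle\E\bar X^{\,3}\otimes\one,A\otimes\Psi_\alpha\rangle}{\sqrt n}=\E R_{n,k}(\alpha).\qedhere
\]
\end{proof}

\subsection{Proof of the coverage expansion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c\le1$, so that $\rho\le1$. By \eqref{eq:J}, $|G''|\le CL$. By \eqref{eq:J} and \eqref{eq:event}, each of $Q$, $\Gamma$ and (on $\cE$) $B$ is $O(L^{7/2}/\sqrt n)$ and has derivative $O(L^4/\sqrt n)$. Thus, for $V=B+\gamma Q$ on $\cE$ and for $V=Q+\Gamma$, Taylor's formula gives
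\begin{equation}\label{eq:taylor}
 (G+V)(c_\alpha+x)=1-\alpha+f_\alpha x+V(c_\alpha)+O(\rho)
 \qquad\text{whenever } x=O(L^4/\sqrt n).
\end{equation}
Put
\[
 t_\alpha=c_\alpha-\gamma Q(c_\alpha)/f_\alpha,\qquad
 \hat t_\alpha=t_\alpha-B(c_\alpha)/f_\alpha .
\]
By Lemma~\ref{lem:density}, $t_\alpha$ and (on $\cE$) $\hat t_\alpha$ lie within $O(L^{7/2}/\sqrt n)$ of $c_\alpha$. Combine \eqref{eq:taylor} with Lemmas~\ref{lem:boot} and \ref{lem:corrected}. There is a constant $C_*>0$, not depending on $c$, such that for all $|y|\le L^4/\sqrt n$,
\begin{align}
 \bigl|\hat F(\hat t_\alpha+y)-(1-\alpha)-f_\alpha y\bigr|&\le C_*\rho\quad\text{on }\cE,\label{eq:one}\\
 \bigl|\Prob(\tilde T>t_\alpha+y)-[\alpha-(1-\gamma)Q(c_\alpha)-\E R_{n,k}(\alpha)]+f_\alpha y\bigr|&\le C_*\rho.\label{eq:two}
\end{align}

Let $y_0=2C_*\rho/f_\alpha$. By Lemma~\ref{lem:density}, $y_0\le L^4/\sqrt n$ when $L^{10}\le cn$ and $c$ is small enough. On $\cE$, inequality \eqref{eq:one} gives $\hat F(\hat t_\alpha-y_0)<1-\alpha<\hat F(\hat t_\alpha+y_0)$. Since $\hat F$ is nondecreasing and right-continuous,
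\[
 \hat t_\alpha-y_0<\hat c_{1-\alpha,k}\le\hat t_\alpha+y_0 .
\]
Also $T_{n,[k]}-\hat t_\alpha=\tilde T-t_\alpha$. Therefore
\begin{align*}
 \Prob(\tilde T>t_\alpha+y_0)-\Prob(\cE^c)
 &\le\Prob(T_{n,[k]}>\hat c_{1-\alpha,k})\\
 &\le\Prob(T_{n,[k]}\ge\hat c_{1-\alpha,k})
 \le\Prob(\tilde T>t_\alpha-y_0)+\Prob(\cE^c).
\end{align*}
By \eqref{eq:two}, both ends are within $3C_*\rho+5/n$ of $\alpha-(1-\gamma)Q(c_\alpha)-\E R_{n,k}(\alpha)$. This proves the expansion for both rejection rules.

Every entry of $\bar X^{\,3}$ has expected absolute value $O(1)$. By \eqref{eq:J} and Lemma~\ref{lem:density},
\[
 \E|R_{n,k}(\alpha)|\le\frac{C\|\Psi_\alpha\|_1^2}{\sqrt n\,f_\alpha}\le\frac{CL_d^2}{\sqrt n}.\qedhere
\]
\end{proof}

\end{document}
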